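\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{A level-set mean curvature flow with a prescribed boundary in a nonsmooth mean-convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bian, Giga and Mitake proved that the level-set mean curvature flow with an obstacle coincides with the Dirichlet flow of Sternberg and Ziemer in a strictly mean-convex $C^2$ domain. We prove this coincidence in every bounded weakly mean-convex open set whose boundary is locally a continuous graph near the obstacle. Among sets with continuous boundary, mean convexity is also necessary for coincidence for all data. We further show that the Dirichlet problem in an arbitrary bounded open set is solvable for all continuous data if and only if the set is mean-convex. The solution has a spatial modulus of continuity which is independent of the set and is optimal up to dimensional constants.
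\end{abstract}

\section{Introduction}\label{S1}

The level-set method of \cite{CGG,ES} continues a mean curvature flow past its singularities; a systematic account is \cite{G}. When the moving hypersurface has to keep a fixed boundary $\Sigma$, there are two versions of the method. One imposes a Dirichlet condition on a domain enclosing the hypersurface, and the other treats $\Sigma$ as an obstacle. In this paper we determine the domains in which the first version is well posed, and those in which the two versions give the same flow.

Let $n\ge2$. Both versions use the level-set equation
\begin{equation}\label{Elev}
u_t=\Delta_1u,\qquad \Delta_1u:=|\nabla u|\Div\frac{\nabla u}{|\nabla u|},
\end{equation}
understood in the viscosity sense. Let $\Gamma_0\subset\R^n$ be a nonempty compact set and let $\Sigma\subset\Gamma_0$ be compact. By \cite{M} and \cite[Section 2]{BGM}, equation \eqref{Elev} has a unique solution $u\ge0$ with upper obstacle $\psi=\min\{\dist(\cdot,\Sigma),1\}$ and initial data $\min\{\dist(\cdot,\Gamma_0),1\}$. The sets
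\[
\Gamma_t=\{x\in\R^n\mid u(x,t)=0\}
\]
form the \emph{level-set flow with obstacle $\Sigma$} starting from $\Gamma_0$.

Now let $U\subset\R^n$ be a nonempty bounded open set and let $v_0\in C(\ol U)$. The Dirichlet problem is
\begin{equation}\label{ED}
\left\{\begin{alignedat}{2}
v_t&=\Delta_1v&&\quad\text{in } U\times(0,\infty),\\
v(x,t)&=v_0(x)&&\quad\text{if } t=0 \text{ or } x\in\partial U.
\end{alignedat}\right.
\end{equation}
A solution of \eqref{ED} is always required to belong to $C(\ol U\times[0,\infty))$ and to take its boundary values pointwise. If
\begin{equation}\label{Edata}
\Gamma_0\subset\ol U,\qquad \Sigma=\Gamma_0\cap\partial U,\qquad v_0=\dist(\cdot,\Gamma_0),
\end{equation}
and a solution exists, we put $\Gamma_t^U=\{x\in\ol U\mid v(x,t)=0\}$.

Sternberg and Ziemer \cite{SZ} solved \eqref{ED} when $\partial U$ is $C^2$ and has strictly positive mean curvature. Under the same assumptions, Bian, Giga and Mitake \cite[Theorem 1.1]{BGM} proved that $\Gamma^U_t=\Gamma_t$. Their proof perturbs $\partial U$ inward while keeping it mean-convex, so it uses both strictness and smoothness. We shall remove both. Write $U^c=\R^n\setminus U$.

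\begin{definition}\label{Dmc}
An open set $U$ is \emph{mean-convex} if $\Delta_1\phi(p)\ge0$ whenever $p\in\partial U$, $\phi$ is $C^2$ near $p$, $\nabla\phi(p)\neq0$, and $\phi|_{U^c}$ has a local minimum at $p$. We say that $\partial U$ is \emph{$C^0$ near $p$} if, after a rotation, $U$ agrees near $p$ with $\{(x',x_n)\mid x_n<f(x')\}$ for a continuous function $f$.
\end{definition}

This is the usual mean convexity in the barrier sense. For a $C^2$ domain it says that the inward mean curvature is nonnegative. Convex open sets are mean-convex, and so are finite intersections of mean-convex sets. Our first result is the following.

\begin{thm}\label{Tcons}
Let $U$ be a bounded mean-convex open set, and assume \eqref{Edata}. Assume that $\partial U$ is $C^0$ near each point of $\Sigma$. Then \eqref{ED} has a unique solution, and $\Gamma^U_t=\Gamma_t$ for all $t\ge0$.
\end{thm}

No regularity is assumed away from $\Sigma$. The assumption near $\Sigma$ cannot be omitted; see Example \ref{Xcross}. For the existence of $v$ alone, we need no regularity anywhere.

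\begin{thm}\label{Tdir}
Let $U$ be a bounded open set. Problem \eqref{ED} has a solution for every $v_0\in C(\ol U)$ if and only if $U$ is mean-convex. In this case the solution is unique, and for $R>0$, $t\ge0$ and $x,y\in\ol U$,
\begin{equation}\label{Emod}
|x-y|<cR\,e^{-\lambda t/R^2}\quad\Longrightarrow\quad |v(x,t)-v(y,t)|\le\omega(R).
\end{equation}
Here $\omega(R)=\sup\{|v_0(x)-v_0(y)|\mid x,y\in\ol U,\ |x-y|\le R\}$, and $c,\lambda>0$ depend only on $n$.
\end{thm}

For Lipschitz $v_0$ and fixed $t>0$, \eqref{Emod} gives a modulus of continuity of order $|\log r|^{-1/2}$. This order is attained already in smooth convex domains, where $v(\cdot,t)$ need not be H\"older continuous for any $t>0$; see Example \ref{Xflat}.

We call $U$ \emph{consistent} if, for all data of the form \eqref{Edata}, problem \eqref{ED} has a solution and $\Gamma_t^U=\Gamma_t$ for all $t\ge0$.

\begin{thm}\label{Tchar}
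Let $U$ be a bounded open set.
\begin{itemize}
\item[{\rm(i)}] If $\partial U$ is $C^0$ near each of its points, then $U$ is consistent if and only if it is mean-convex.
\item[{\rm(ii)}] In general, $U$ is consistent if and only if $U=\Int\ol U$ and the level-set flow with obstacle $\partial U$ starting from $\ol U$ stays in $\ol U$.
\end{itemize}
\end{thm}

Let us outline the proofs. Since $\partial U$ is irregular, we build barriers in balls instead of building them from $\partial U$. They are arrival times, that is, solutions $\tau\ge0$ of $-\Delta_1\tau=1$. The main point is an interior estimate
\[
|\nabla\tau(x_0)|\le R\exp\bigl(C_0(1+\tau(x_0)/R^2)\bigr)
\]
in $B_R(x_0)$, which we prove uniformly for the elliptic regularization. It implies that a front which takes a long time to reach one point also takes a long time to reach all nearby points. This gives Theorem \ref{Tdir}. It also serves as a strong maximum principle, which keeps $\Gamma_t$ away from $\partial U\setminus\Sigma$ as long as $\Gamma_t\subset\ol U$. To see that $\Gamma_t$ cannot leave $\ol U$ through $\Sigma$, we glue the normal fields of the local graphs representing $\partial U$ and compare the result with the normal of the escaping front. An integral estimate shows that this front sweeps out no volume, and a mean value inequality then shows that it is empty.

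We mention other related work. Theorem \ref{Tdir} is an analogue of the Jenkins--Serrin criterion \cite{JS} for the minimal surface equation. According to its abstract, the article \cite{AA} solves the level-set Dirichlet problem with Lipschitz data in convex, piecewise $C^2$ sets with finitely many corners. In smooth domains with nonnegative mean curvature, Maurer \cite{Ma} obtained weak flows with Dirichlet data as shadows of graphical flows. His boundary barriers come from the classical strong maximum principle and depend on the smooth boundary. Set-theoretic flows with boundary go back to White \cite{W}.

Several of our tools are borrowed. The regularization by translating graphs is from \cite{ES}. The gradient estimate follows the scheme of the Bombieri--De Giorgi--Miranda estimate \cite{BDM} in the form given in \cite[Chapter 16]{GT}: an integral bound for the logarithm of the gradient, followed by a mean value inequality. The comparison of normal fields is modeled on the relative entropy method, as in \cite{FHLS}. The use of a superquadratic inf-convolution to handle critical points is taken from \cite{JJ}.

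Section \ref{S2} collects facts on viscosity solutions. Section \ref{S3} contains the gradient estimate. We prove Theorem \ref{Tdir} in Section \ref{S4}, and Theorems \ref{Tcons} and \ref{Tchar} in Section \ref{S5}. Section \ref{S6} gives examples and a remaining question.

\section{Basic properties of level-set flows}\label{S2}

\subsection{Viscosity solutions}

We write $B_R(p)$ for an open ball and $\chi_A$ for the characteristic function of $A$. For a unit vector $e$ and a symmetric matrix $X$, put $\tr_{e^\perp}X=\tr X-Xe\cdot e$.

A locally bounded function $z$ is a \emph{subsolution} of \eqref{Elev} if, at every local maximum point of $z^*-\phi$ with $\phi\in C^2$, one has $\phi_t\le\tr_{e^\perp}\nabla^2\phi$ for some unit vector $e$ with $\nabla\phi=|\nabla\phi|e$. Here $z^*$ is the upper semicontinuous envelope. It is a \emph{supersolution} if $-z$ is a subsolution, and a \emph{solution} if it is both. Among test functions with $\nabla\phi=0$ at the point in question, it suffices to use those with $\nabla^2\phi=0$ there \cite[Proposition 2.2.8]{G}.

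We use the following standard facts; see \cite{CGG,ES} and \cite[Chapters 2--4]{G}.
\begin{itemize}
\item \emph{Invariance.} If $\theta$ is continuous and nondecreasing, then $z\mapsto\theta\circ z$ preserves subsolutions and supersolutions. If $z$ is a continuous solution, then so is $\theta\circ z$ for every continuous $\theta$.
\item \emph{Stability.} The supremum of a locally uniformly bounded family of subsolutions is a subsolution. So is the upper relaxed limit $\limsup^*z_k$ of a locally uniformly bounded sequence of subsolutions.
\item \emph{Perron's method.} If a subsolution lies below a supersolution, there is a possibly discontinuous solution between them.
\item \emph{Comparison.} Let $\Omega$ be bounded and open, $Q=\Omega\times(s,T)$ and $\partial_pQ=(\ol\Omega\times\{s\})\cup(\partial\Omega\times[s,T])$. Let $z$ and $w$ be bounded on $\ol Q$, upper and lower semicontinuous there respectively, and a sub- and a supersolution in $Q$ respectively. If $z\le w$ on $\partial_pQ$, then $z\le w$ in $Q$.
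\end{itemize}

We mostly use comparison in the following form, which is a version of the avoidance principle (compare \cite{HW}).

\begin{lemma}\label{Lzero}
Let $Q$, $z$ and $w$ be as in the comparison principle, with no ordering assumed, and let $w\ge0$. If $z\le0$ on $\{w=0\}\cap\partial_pQ$, then $z\le0$ on $\{w=0\}\cap Q$.
\end{lemma}
\begin{proof}
Let $\sigma>0$. The function $w$ has a positive lower bound on the compact set $\{z\ge\sigma\}\cap\partial_pQ$. Hence $z-\sigma\le Lw$ on $\partial_pQ$ for some $L>0$. By comparison this holds in $Q$, so $z\le\sigma$ on $\{w=0\}\cap Q$. Let $\sigma\downarrow0$.
\end{proof}

\begin{lemma}\label{Lmc}
An open set $U$ is mean-convex if and only if the time-independent function $\chi_{U^c}$ is a subsolution.
\end{lemma}
\begin{proof}
Let $U$ be mean-convex and let $\chi_{U^c}-\phi$ have a local maximum at $(p,t)$. Then $\phi_t(p,t)=0$, which settles the case $\nabla\phi=0$, $\nabla^2\phi=0$. If $\nabla\phi(p,t)\ne0$, then $p\in\partial U$ and $\phi(\cdot,t)|_{U^c}$ has a local minimum at $p$. Hence $\Delta_1\phi(p,t)\ge0$. Conversely, for $\phi$ as in Definition \ref{Dmc}, $\chi_{U^c}-\phi$ has a local maximum at $p$, and the subsolution inequality reads $\Delta_1\phi(p)\ge0$.
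\end{proof}

\subsection{Flows with an obstacle}

By the definition of the obstacle problem \cite[Section 2]{BGM}, the function $u$ defining $\Gamma_t$ is continuous, satisfies $0\le u\le\psi$, is a subsolution in $\R^n\times(0,\infty)$, and is a supersolution where $u<\psi$. In particular $\Sigma\subset\Gamma_t$. Put
\[
w_\Gamma=\chi_{\{u>0\}}.
\]
This lower semicontinuous function is a supersolution in $(\R^n\setminus\Sigma)\times(0,\infty)$. Indeed, it is constant near a point where $u>0$. Near a point where $u=0<\psi$, it is the increasing limit of the supersolutions $\min\{ku,1\}$.

\begin{lemma}\label{Lob}
\begin{itemize}
\item[{\rm(i)}] If $0\le s<t$ and $x\in\Gamma_t$, then $\dist(x,\Gamma_s)^2\le2(n-1)(t-s)$.
\item[{\rm(ii)}] Assume \eqref{Edata}, and let $v$ solve \eqref{ED}. If $\Gamma_t\subset U\cup\Sigma$ for $0\le t<T$, then $\Gamma_t=\Gamma_t^U$ for $0\le t<T$.
\end{itemize}
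\end{lemma}
\begin{proof}
(i) If $0<r<\dist(x,\Gamma_s)$, then $\ol{B_r(x)}$ misses $\Gamma_s$ and $\Sigma$. Apply Lemma \ref{Lzero} in $B_r(x)\times(s,t+1)$ to the solution $(y,t')\mapsto r^2-|y-x|^2-2(n-1)(t'-s)$ and to $w_\Gamma$. At $(x,t)$ this gives $r^2\le2(n-1)(t-s)$.

(ii) Let $T'<T$. On $\partial_p(U\times(0,T'))$ the functions $u$, $v$ and $w_\Gamma$ have the same zero set. Also $v\ge0$ by comparison. Lemma \ref{Lzero} for the pairs $(z,w)=(u,v)$ and $(v,w_\Gamma)$ gives the two inclusions.
\end{proof}

\section{Gradient estimates for arrival times}\label{S3}

For $\eps>0$ we consider the equation
\begin{equation}\label{Ereg}
-\Div\frac{\nabla\tau}{W}=\frac1W,\qquad W=\sqrt{\eps^2+|\nabla\tau|^2}.
\end{equation}

\begin{thm}\label{Tgrad}
There is $C_0=C_0(n)>0$ with the following property. If $0<\eps\le R$ and $\tau\ge0$ is a smooth solution of \eqref{Ereg} in $B_R(x_0)$, then
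\[
|\nabla\tau(x_0)|\le R\exp\bigl(C_0(1+\tau(x_0)/R^2)\bigr).
\]
\end{thm}
\begin{proof}
The function $\ell^{-2}\tau(x_0+\ell x)$ solves \eqref{Ereg} with $\eps/\ell$ in place of $\eps$. So we may assume $x_0=0$, $R=5$ and $\eps\le5$. In this proof $C$ depends only on $n$.

For $X=(x,y)\in B_5(0)\times\R$ put $\Phi(X)=\tau(x)-\eps y$. Let $D$ denote the gradient in $\R^{n+1}$, and set
\[
M_t=\{\Phi=t\}\quad(t\in\R),\qquad \nu=D\Phi/W.
\]
The graphs $M_t$ move with velocity $\nu/W$, and $-\Div\nu=1/W$ by \eqref{Ereg}. Thus they form a smooth mean curvature flow with mean curvature $H=1/W>0$. Let $\partial_t$ be the derivative along the normal motion, and let $\nabla_M$, $\Delta_M$ and $A$ be the gradient, Laplacian and second fundamental form of $M_t$. Recall that $(\partial_t-\Delta_M)H=|A|^2H$. The function $g(H)=\log(1+1/H)$ satisfies
\[
g'=-\frac1{H(1+H)}<0,\qquad g''=\frac{1+2H}{H^2(1+H)^2}\ge(g')^2.
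\]
Hence $f=g(H)=\log(1+W)$ satisfies
\begin{equation}\label{Ef}
(\partial_t-\Delta_M)f\le-|\nabla_Mf|^2,\qquad f\ge0,\qquad Hf\le1.
\end{equation}
Let $\mathbb B_j\subset\R^{n+1}$ be the ball of radius $j$ about the origin. For $j=1,2,3$, fix $\eta_j\in C_c^\infty(\mathbb B_{j+1})$ with $0\le\eta_j\le1$ and $\eta_j=1$ on $\mathbb B_j$.

\emph{Step 1: an area bound.} Since $\Div\nu\le0$, the divergence theorem gives
\begin{equation}\label{Earea}
\mathcal H^n(M_t\cap\mathbb B_3)\le\int_{M_t}\eta_3=\int_{\{\Phi<t\}}\Div(\eta_3\nu)\le\int_{\R^{n+1}}|D\eta_3|\le C.
\end{equation}

\emph{Step 2: an integral bound for $f$.} We use \eqref{Ef}, integrate by parts, and then use \eqref{Earea}:
\begin{align*}
\frac d{dt}\int_{M_t}\eta_2^2f
&=\int_{M_t}\bigl(\eta_2^2\,\partial_tf+2\eta_2Hf\,D\eta_2\cdot\nu-\eta_2^2H^2f\bigr)\\
&\le\int_{M_t}\bigl(-2\eta_2\nabla_M\eta_2\cdot\nabla_Mf-\eta_2^2|\nabla_Mf|^2+2|D\eta_2|\bigr)\\
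&\le\int_{M_t}\bigl(|D\eta_2|^2+2|D\eta_2|\bigr)\le C.
\end{align*}
As $\tau\ge0$ and $\eps\le5$, the set $M_t\cap\mathbb B_3$ is empty for $t\le-15$. Therefore
\begin{equation}\label{Eint}
\int_{M_t\cap\mathbb B_2}f\le C(t+15)\quad\text{for } t\ge-15.
\end{equation}

\emph{Step 3: a mean value inequality.} Put $t_0=\tau(0)\ge0$, so that $0\in M_{t_0}$. For $t<t_0$ let
\[
\rho(X,t)=(4\pi(t_0-t))^{-n/2}\exp\Bigl(-\frac{|X|^2}{4(t_0-t)}\Bigr).
\]
The weighted form of Huisken's monotonicity formula (\cite{Hu}, \cite[Chapter 4]{E}) gives
\[
\frac d{dt}\int_{M_t}F\rho\le\int_{M_t}\rho\,(\partial_t-\Delta_M)F
\]
for smooth $F\ge0$ with compact support in space. We take $F=\eta_1^2f$. Since $(\partial_t-\Delta_M)\eta_1^2=-\tr_{\nu^\perp}D^2(\eta_1^2)$, we obtain from \eqref{Ef}
\begin{align*}
(\partial_t-\Delta_M)F&\le Cf|D^2(\eta_1^2)|-4\eta_1\nabla_M\eta_1\cdot\nabla_Mf-\eta_1^2|\nabla_Mf|^2\\
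&\le C(1+f)\chi_{\mathbb B_2\setminus\mathbb B_1}.
\end{align*}
We have $\rho\le C$ outside $\mathbb B_1$, and also everywhere at time $t_0-1$. Moreover $\int_{M_t}F\rho\to f(0)$ as $t\uparrow t_0$. Integration over $(t_0-1,t_0)$, together with \eqref{Earea} and \eqref{Eint}, yields
\[
\log(1+W(0))\le C\sup_{t_0-1\le t\le t_0}\int_{M_t\cap\mathbb B_2}(1+f)\le C(1+\tau(0)).
\]
Scaling back proves the theorem.
\end{proof}

The next proposition fixes the constants $c$ and $\lambda$ for the rest of the paper.

\begin{prop}\label{Pball}
There are $c\in(0,1/2]$ and $\lambda>0$, depending only on $n$, with the following property. Let $B=B_R(p)$ and $0\le\varphi\in C^\infty(\R^n)$. Then there is $0\le\tau\in C(\ol B)$ such that $\tau=\varphi$ on $\partial B$, the function $\tau(x)-t$ solves \eqref{Elev} in $B\times\R$, and
\begin{equation}\label{Eexp}
\bigl|e^{-\lambda\tau(x)/R^2}-e^{-\lambda\tau(y)/R^2}\bigr|\le\frac{|x-y|}{cR}\quad\text{for } x,y\in B_{R/2}(p).
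\end{equation}
\end{prop}
\begin{proof}
Put $a_\eps(q)=I-q\otimes q/(\eps^2+|q|^2)$. For $\sigma\in[0,1]$ consider
\[
\tr\bigl(a_\eps(\nabla\tau)\nabla^2\tau\bigr)=-\sigma\ \text{ in } B,\qquad \tau=\sigma\varphi\ \text{ on }\partial B.
\]
For $\sigma=1$ the equation is \eqref{Ereg}. We have $0<a_\eps\le I$ and $\tr a_\eps\ge n-1$. The linear maximum principle therefore shows that every solution in $C^{2,\alpha}(\ol B)$ satisfies
\[
\tau\ge0,\qquad|\tau-\sigma\varphi|\le L(R^2-|x-p|^2),
\]
where $L$ depends only on $n$ and $\sup_B|\nabla^2\varphi|$. This bounds $\nabla\tau$ on $\partial B$. Each partial derivative of $\tau$ solves a homogeneous linear elliptic equation with no zeroth order term, so the bound extends to $\ol B$. These bounds are independent of $\sigma$ and $\eps$.

Such an a priori $C^1$ bound implies solvability for $\sigma=1$ by the Leray--Schauder theorem \cite[Theorem 13.8]{GT}. The solutions $\tau^\eps$ are smooth in $B$, and a subsequence converges uniformly on $\ol B$ to some $\tau$ as $\eps\downarrow0$. The function $\tau^\eps-t$ solves $u_t=\tr(a_\eps(\nabla u)\nabla^2u)$. Uniform limits of such functions as $\eps\downarrow0$ solve \eqref{Elev}; see \cite[Section 4]{ES}.

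Finally, let $x\in B_{R/2}(p)$ and $\eps\le R/2$. Theorem \ref{Tgrad} in $B_{R/2}(x)$ gives, with $\lambda=4C_0$,
\[
\bigl|\nabla e^{-\lambda\tau^\eps/R^2}\bigr|(x)\le\frac{\lambda e^{C_0}}{2R}.
\]
Thus \eqref{Eexp} holds with $c=\min\{1/2,\,2e^{-C_0}/\lambda\}$.
\end{proof}

\section{Dirichlet problems in mean-convex sets}\label{S4}

We first construct a barrier at an arbitrary boundary point.

\begin{lemma}\label{Lbar}
Let $U$ be a bounded mean-convex open set, $p\in\partial U$ and $R>0$. There is a subsolution $b$ in $U\times(0,\infty)$ such that $0\le b\le1$ and
\[
b(x,t)=0\ \text{ if } |x-p|>R,\qquad b(x,t)=1\ \text{ if } |x-p|<cRe^{-\lambda t/R^2}.
\]
\end{lemma}
\begin{proof}
Let $B=B_R(p)$ and $U_k=\{x\mid\dist(x,U^c)>1/k\}$. Choose a smooth $\varphi_k\ge0$ with $\varphi_k=0$ on $U_k$ and $\varphi_k=k$ on $U^c$. Let $\tau_k$ be given by Proposition \ref{Pball}.

We apply Lemma \ref{Lzero} in $B\times(0,k)$ to $z=\chi_{U^c}$ and $w=(\tau_k+1-t)_+$, where $a_+=\max\{a,0\}$. The function $z$ is a subsolution by Lemma \ref{Lmc}. If $w$ vanishes at a point $(x,t)$ of the parabolic boundary, then $x\in\partial B$ and $\varphi_k(x)\le k-1$, so $x\in U$ and $z(x)=0$. Since $z(p)=1$, the lemma gives $w(p,t)>0$ for $0<t<k$. Thus $\tau_k(p)\ge k-1$. By \eqref{Eexp},
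\begin{equation}\label{Elate}
\liminf_{k\to\infty}\tau_k(x)>t\quad\text{if } |x-p|<cRe^{-\lambda t/R^2}.
\end{equation}

Define $b_k=\min\{1,k(\tau_k-t)_+\}$ for $x\in\ol B$, and $b_k=0$ for $x\notin\ol B$. Because $\tau_k=0$ on $\partial B\cap U_k$, the function $b_k$ vanishes near every point of $(\partial B\cap U_k)\times(0,\infty)$. Hence it is a subsolution in $U_k\times(0,\infty)$. By stability and \eqref{Elate}, $b=\limsup^*b_k$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdir}]
Uniqueness follows from comparison.

\emph{Existence.} Let $U$ be mean-convex, and put $m=\max v_0-\min v_0$. Consider all triples $(p,R,b)$ where $p\in\ol U$, $R>0$, and $b$ is a subsolution in $U\times(0,\infty)$ with values in $[0,1]$ which vanishes for $|x-p|>R$. For each triple,
\[
v_0(p)-\omega(R)-m(1-b)\ \le\ v_0\ \le\ v_0(p)+\omega(R)+m(1-b).
\]
The left side is a subsolution and the right side is a supersolution. Perron's method gives a solution $v$ between the supremum of the left sides and the infimum of the right sides. Thus, for every triple,
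\begin{equation}\label{Ebd}
|v(x,t)-v_0(p)|\le\omega(R)\quad\text{whenever } b(x,t)=1.
\end{equation}

For $p\in\partial U$ we take $b$ from Lemma \ref{Lbar}. For any $p\in\ol U$ we may also take $b=\theta(|x-p|^2+2(n-1)t)$, where $\theta:\R\to[0,1]$ is continuous, equals $1$ on $[0,R^2/2]$, and vanishes on $[R^2,\infty)$. As $R$ is arbitrary, \eqref{Ebd} shows that both semicontinuous envelopes of $v$ equal $v_0$ on the parabolic boundary. By comparison they agree everywhere. Hence $v$ extends to a solution of \eqref{ED}.

\emph{The estimate.} Fix $T>0$ and $h\in\R^n$ with $|h|<cRe^{-\lambda T/R^2}$, and let $\Omega=U\cap(U-h)$. Suppose that $x,x+h\in\ol U$ and $0\le t\le T$. The inequality
\[
|v(x+h,t)-v(x,t)|\le\omega(R)
\]
holds if $t=0$, since $|h|\le R$. By \eqref{Ebd}, it also holds if $x$ or $x+h$ lies on $\partial U$. In particular it holds on $\partial_p(\Omega\times(0,T))$. Comparison and continuity extend it to $\Omega\times[0,T]$. This proves \eqref{Emod}.

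\emph{Necessity.} Suppose that $U$ is not mean-convex. Then there are $p\in\partial U$, a ball $B=B_r(p)$, a number $a>0$ and $\phi\in C^2(\ol B)$ such that
\[
\phi(p)=0,\qquad\phi\ge0\ \text{ on }\ol B\setminus U,\qquad \nabla\phi\ne0\ \text{ and }\ \Delta_1\phi\le-a\ \text{ in } B.
\]
Assume that \eqref{ED} has a solution $v$ for $v_0(x)=|x-p|$. A convex function is a time-independent subsolution, so $v(x,t)\ge|x-p|$.

Choose $\delta\in(0,r)$ with $\phi>-a$ in $B_\delta(p)$. The function $w=(\phi+a(1-t))_+$ is a supersolution. For $T<1$, its zeros on $\partial_p((U\cap B)\times(0,T))$ all satisfy $|x-p|\ge\delta$. Lemma \ref{Lzero} with $z=\delta-v$ gives $v\ge\delta$ at all zeros of $w$ in $(U\cap B)\times(0,1)$. Letting $t\uparrow1$, we find $v(x,1)\ge\delta$ for all $x\in B$ with $\phi(x)<0$. Such points accumulate at $p$, and this contradicts $v(p,1)=0$.
\end{proof}

\section{Consistency with obstacle problems}\label{S5}

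By Lemma \ref{Lob}(ii), we have to prove that $\Gamma_t\subset U\cup\Sigma$. We treat separately the possibilities that $\Gamma_t$ touches $\partial U\setminus\Sigma$ and that it leaves $\ol U$.

\subsection{No contact away from the obstacle}

\begin{lemma}\label{Ltouch}
Let $K$ be closed, $p\in\partial K$ and $B=B_R(p)$. Assume that there is a nonnegative $z\in C(\ol B\times[0,\infty))$ which is a subsolution in $B\times(0,\infty)$ and has zero set $(K\cap\ol B)\times[0,\infty)$. If $\Gamma_0\cap\ol B=\emptyset$ and $\Gamma_t\subset K$ for $0\le t\le T$, then $p\notin\Gamma_t$ for $0\le t<T$.
\end{lemma}
\begin{proof}
Choose $q\in B_{R/2}(p)\setminus K$ and $L>0$ such that
\begin{equation}\label{Eq}
\frac{|q-p|}{cR}+e^{-\lambda L/R^2}<e^{-\lambda T/R^2}.
\end{equation}
Put $\sigma=z(q,L+1)/2>0$. The set of $x\in\ol B$ with $z(x,t)\ge\sigma$ for some $t\in[0,L+2]$ is compact and disjoint from $K$. Take a smooth $\varphi\ge0$ which exceeds $L+1$ on this set and vanishes on $K$. Let $\tau$ be given by Proposition \ref{Pball}.

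By the choice of $\varphi$, Lemma \ref{Lzero} applies in $B\times(0,L+2)$ to $z-\sigma$ and $(\tau+1-t)_+$. Since $z(q,L+1)>\sigma$, it gives $\tau(q)>L$. Now \eqref{Eexp} and \eqref{Eq} imply $\tau(p)>T$.

On the other hand, the zeros of $w_\Gamma$ on $\partial_p(B\times(0,T))$ lie over $K\cap\partial B$, where $\tau=0$. Also $B\cap\Sigma=\emptyset$. Lemma \ref{Lzero} for $\tau-t$ and $w_\Gamma$ shows that $\tau\le t$ on $\Gamma_t\cap B$ for $t<T$. Hence $p\notin\Gamma_t$.
\end{proof}

\subsection{No escape through a continuous boundary}

In this subsection $U$, $\Gamma_0$ and $\Sigma$ are as in Theorem \ref{Tcons}. We shall pass from pointwise to distributional inequalities by the following observation.

\begin{lemma}\label{Lsc}
Let $f$ be locally semiconcave in an open set, $\eps>0$ and $\ell\in L^\infty_{\rm loc}$. If $\Div\bigl(\nabla f/\sqrt{\eps^2+|\nabla f|^2}\bigr)\le\ell$ holds almost everywhere when evaluated with the Alexandrov Hessian, then it holds in the sense of distributions.
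\end{lemma}
\begin{proof}
The mollifications of $f$ have locally uniformly bounded gradients, and their Hessians are locally uniformly bounded above. Both converge almost everywhere. The corresponding divergences are therefore locally uniformly bounded above and converge almost everywhere. Multiply by a nonnegative test function and apply Fatou's lemma.
\end{proof}

The next lemma contains all that the integral estimate needs from $\partial U$.

\begin{lemma}\label{Lcal}
There are an open set $O\supset\Sigma$, finitely many open sets $Z_i$, functions $\beta_i\in C_c^\infty(Z_i)$, fields $\nu_i\in L^\infty(Z_i;\R^n)$, and a sequence $0\le\zeta_j\in C_c^\infty(\R^n\setminus\ol U)$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $\sum_i\beta_i^2=1$ in $O$, and $\partial U$ is $C^0$ near each point of $\partial U\cap O$.
\item[{\rm(ii)}] $|\nu_i|\le1$, and $\Div\nu_i\ge0$ in $Z_i$ in the sense of distributions.
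\item[{\rm(iii)}] On each compact subset of $O\setminus\ol U$, one has $\zeta_j=1$ for large $j$.
\item[{\rm(iv)}] Put $\xi=\sum_i\beta_i^2\nu_i$. For every $0\le\eta\in C_c^\infty(O)$,
\[
\sup_j\int\eta|\nabla\zeta_j|<\infty,\qquad\lim_{j\to\infty}\int\eta\,(|\nabla\zeta_j|-\xi\cdot\nabla\zeta_j)=0.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Cover $\Sigma$ by finitely many cylinders $Z_i$. Each has the form $B'\times(a,b)$ in its own coordinates, with $U\cap Z_i=\{x\in Z_i\mid x_n<f(x')\}$ for a continuous $f:\ol{B'}\to(a,b)$. Let $e^i$ be the upward unit vector of $Z_i$. Choose $\beta_i$ and $O$ satisfying (i), and write $\alpha_i=\beta_i^2$.

\emph{The fields.} Fix one cylinder. Definition \ref{Dmc}, applied to functions $x_n-\phi(x')$, shows that $f$ satisfies $\Div(\nabla f/\sqrt{1+|\nabla f|^2})\le0$ in the viscosity sense. The inf-convolutions $f_k(x')=\min_{y'}\{f(y')+k|x'-y'|^2\}$ are semiconcave and converge uniformly to $f$. For large $k$ they satisfy the same inequality in any given relatively compact open subset of $B'$. By Lemma \ref{Lsc}, the fields
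\[
\nu^k(x',x_n)=\frac{(-\nabla f_k(x'),1)}{\sqrt{1+|\nabla f_k(x')|^2}}
\]
have nonnegative divergence over that subset. Let $\nu_i$ be a weak-$*$ limit of a subsequence. Then (ii) holds.

Let $0\le\gamma\in C_c^\infty(Z_i)$. Test $\Div\nu^k\ge0$ with $\gamma\min\{1,(x_n-f_k)_+/s\}$ and let $s\downarrow0$. This gives
\[
\int_{\{x_n=f_k\}}\gamma\,d\mathcal H^{n-1}\le-\int_{\{x_n>f_k\}}\nu^k\cdot\nabla\gamma.
\]
Let $k\to\infty$. By lower semicontinuity, $U$ has locally finite perimeter in $Z_i$, and its perimeter measure $\mu=|D\chi_U|$ satisfies
\begin{equation}\label{Eper}
\int\gamma\,d\mu\le-\int_{Z_i\setminus\ol U}\nu_i\cdot\nabla\gamma.
\end{equation}

\emph{The cutoff functions.} We only consider large $j$. Then $(\ol U\cap\supp\alpha_i)-e^i/j$ is a compact subset of $U$. Let $\zeta_{ij}$ be a mollification of $\chi_{U^c}(\cdot-e^i/j)$, at a scale less than $1/j$ and so small that $\zeta_{ij}=0$ near $\ol U\cap\supp\alpha_i$. Put $\zeta_j=\sum_i\alpha_i\zeta_{ij}$. Then $\zeta_j\in C_c^\infty(\R^n\setminus\ol U)$, $0\le\zeta_j\le1$ in $O$, and (iii) holds.

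Since $\sum_i\nabla\alpha_i=0$ in $O$, we have there
\[
\nabla\zeta_j=\sum_i\alpha_i\nabla\zeta_{ij}+\sum_i(\zeta_{ij}-\chi_{U^c})\nabla\alpha_i.
\]
The second sum tends to zero in $L^1$. On $\supp\alpha_i$, the function $|\nabla\zeta_{ij}|$ is bounded by the corresponding mollified translate of $\mu$. Hence
\begin{equation}\label{Eup}
\limsup_{j\to\infty}\int\eta|\nabla\zeta_j|\le\int\eta\,d\mu<\infty.
\end{equation}
Next take $\gamma=\eta\alpha_i(1-\zeta_j)$ in \eqref{Eper}:
\[
\int\eta\alpha_i\,d\mu\le\int\eta\alpha_i\,\nu_i\cdot\nabla\zeta_j-\int_{Z_i\setminus\ol U}(1-\zeta_j)\,\nu_i\cdot\nabla(\eta\alpha_i).
\]
The last integral tends to zero by (iii). Summing in $i$ gives $\liminf_j\int\eta\,\xi\cdot\nabla\zeta_j\ge\int\eta\,d\mu$. Since $|\xi|\le1$ in $O$, this and \eqref{Eup} prove (iv).
\end{proof}

\begin{prop}\label{Pesc}
Let $O$ be as in Lemma \ref{Lcal}, and let $O'\Subset O$ be open. If $\Gamma_t\subset U\cup O'$ for $0\le t\le T$, then $\Gamma_t\subset\ol U$ for $0\le t<T$.
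\end{prop}
\begin{proof}
Define the truncated first arrival time
\[
S(x)=\min\bigl\{T,\ \inf\{t\ge0\mid x\in\Gamma_t\}\bigr\}.
\]
It is lower semicontinuous, and positive outside $\ol U$. Suppose that $S(x_0)<T'<T$ for some $x_0\notin\ol U$. Then $x_0\in O'$. Fix a ball $B_r(x_0)\Subset O\setminus\ol U$, and fix $0\le\eta\in C_c^\infty(O)$ with $\eta=1$ near $\ol{O'}$. With the notation of Lemma \ref{Lcal}, put
\[
E_j=\int\eta\,(|\nabla\zeta_j|-\xi\cdot\nabla\zeta_j),\qquad
\Lambda=1+4\sup\sum_i|\nabla\beta_i|^2,
\]
and let $g(s)=e^{-2\Lambda s}(1-s/T')_+^2$. On $[0,\infty)$ we have $0\le g\le1$ and $-g'\ge2\Lambda g$. We shall prove that $g(S(x_0))\le CE_j^{1/2}$ for large $j$, with $C$ independent of $j$. Since $E_j\to0$ and $g(S(x_0))>0$, this is a contradiction.

\emph{Step 1: a viscosity inequality.} Let $y\notin\ol U$ and $S(y)<T$, and let $\phi\in C^2$ touch $S$ from below at $y$. Near $(y,S(y))$ we have $\phi(x)-t\le0$ whenever $x\in\Gamma_t$. Hence $w_\Gamma-(\phi-t)$ has a local minimum at $(y,S(y))$. As $w_\Gamma$ is a supersolution there,
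\begin{equation}\label{ES}
\tr_{e^\perp}\nabla^2\phi(y)\le-1\quad\text{for a unit vector $e$ with }\nabla\phi(y)=|\nabla\phi(y)|e.
\end{equation}

\emph{Step 2: a distributional inequality.} Fix $j$ so large that $\zeta_j=1$ on $B_r(x_0)$. Let
\[
S_m(x)=\min_{y\in\R^n}\{S(y)+m|x-y|^4\},\qquad r_m=(T/m)^{1/4}.
\]
Then $S_m$ is locally semiconcave, $0\le S_m\le S$, and every minimizing $y$ satisfies $|x-y|\le r_m$. Consider the open set
\[
G=\{x\mid S_m(x)<T,\ \dist(x,\ol U)>r_m\}.
\]
For $x\in G$, a minimizing $y$ satisfies $y\notin\ol U$ and $S(y)<T$, so $y\in O'$. We may therefore fix $m$ so large that $\eta=1$ on $G$ and $\dist(\supp\zeta_j,\ol U)>r_m$.

Let $x\in G$ be a point where $S_m$ is twice differentiable, and let $y$ be minimizing. We have $S(y+a)\ge S_m(x+a)-m|x-y|^4$ for $a\in\R^n$, with equality at $a=0$. Thus \eqref{ES} gives $\tr_{e^\perp}\nabla^2S_m(x)\le-1$ for a unit vector $e$ with $\nabla S_m(x)=|\nabla S_m(x)|e$. Moreover, $S(y)+m|\cdot-y|^4$ touches $S_m$ from above at $x$. Hence
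\[
|\nabla S_m(x)|=4m|x-y|^3,\qquad\nabla^2S_m(x)\le12m|x-y|^2I=C_m|\nabla S_m(x)|^{2/3}I.
\]
Put $W=\sqrt{\eps^2+|\nabla S_m|^2}$ and $N=\nabla S_m/W$. At $x$ we obtain
\[
W\Div N=\tr_{e^\perp}\nabla^2S_m+\frac{\eps^2}{W^2}\nabla^2S_m\,e\cdot e\le-1+C_m\eps^{2/3}.
\]
For small $\eps$, Lemma \ref{Lsc} now yields
\begin{equation}\label{EN}
\Div N\le-\frac1{2W}\quad\text{in $G$ in the sense of distributions}.
\end{equation}

Set $h=g(S_m)$, so that $\nabla h=-|g'(S_m)|WN$. If $\gamma\ge0$ is smooth, $\supp\gamma\subset\supp\zeta_j$ and $q\ge1$, then $\gamma h^q$ is Lipschitz and has compact support in $G$. We test $\Div N\le0$ with this function and let $\eps\downarrow0$ to get
\begin{equation}\label{Ecac}
\int\gamma|\nabla h^q|\le\int h^q|\nabla\gamma|.
\end{equation}
Note that $h\le\eta$ on $\supp\zeta_j$. Taking $\gamma=\zeta_j$ and $q=1$, we find
\begin{equation}\label{Ebv}
\int\zeta_jh|\nabla S_m|\le\int\zeta_j|\nabla h|\le\int\eta|\nabla\zeta_j|\le C,
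\end{equation}
where $C$ is independent of $j$ and $m$.

\emph{Step 3: comparison of $N$ with $\xi$.} In $G$ put $J=\sum_i\beta_i^2|\nu_i-N|^2$. Since $|\nu_i|\le1$ and $1-|N|^2=\eps^2/W^2$, we have $J\le2N\cdot(N-\xi)+\eps^2/W^2$. Thus
\begin{equation}\label{EJ}
W\,N\cdot(N-\xi)\ge\tfrac12(WJ-\eps).
\end{equation}
By Lemma \ref{Lcal}(i), (ii) and the Cauchy--Schwarz inequality,
\[
\Div\xi\ge\sum_i\nabla(\beta_i^2)\cdot\nu_i=\sum_i2\beta_i\nabla\beta_i\cdot(\nu_i-N)\ge-\sqrt{\Lambda J}\ge-\frac1{4W}-\Lambda WJ
\]
in $G$. Subtract \eqref{EN}, test with $\zeta_jh$, and use \eqref{EJ}:
\begin{align*}
\int\zeta_jh\Bigl(\frac1{4W}-\Lambda WJ\Bigr)
&\le\int h\,(N-\xi)\cdot\nabla\zeta_j-\int\zeta_j|g'(S_m)|\,W\,N\cdot(N-\xi)\\
&\le E_j-\frac12\int\zeta_j|g'(S_m)|\,(WJ-\eps).
\end{align*}
In the last line we also used $|N|\le1$, $|\xi|\le1$ in $O$, and $h\le\eta$ on $\supp\zeta_j$. Since $|g'(S_m)|\ge2\Lambda h$, the terms containing $J$ can be dropped. Therefore
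\[
\limsup_{\eps\downarrow0}\int\frac{\zeta_jh}W\le4E_j.
\]
Together with \eqref{Ebv}, this gives
\begin{equation}\label{Evol}
\Bigl(\int\zeta_jh\Bigr)^2\le\limsup_{\eps\downarrow0}\Bigl(\int\frac{\zeta_jh}W\Bigr)\Bigl(\int\zeta_jhW\Bigr)\le CE_j.
\end{equation}

\emph{Step 4: a pointwise bound.} Let $\kappa=n/(n-1)$. The Sobolev inequality and \eqref{Ecac} give $\|\gamma h^q\|_{L^\kappa}\le C(n)\int h^q|\nabla\gamma|$ for $0\le\gamma\in C_c^\infty(B_r(x_0))$. Let $B^l$ be the ball about $x_0$ of radius $(1+2^{-l})r/2$. Taking $q=\kappa^l$ and a cutoff function between $B^{l+1}$ and $B^l$, we get
\[
\|h\|_{L^{\kappa^{l+1}}(B^{l+1})}\le\bigl(C(n)2^l/r\bigr)^{\kappa^{-l}}\|h\|_{L^{\kappa^l}(B^l)},\qquad l=0,1,\dots.
\]
As $h$ is continuous, iteration yields $h(x_0)\le C(n)r^{-n}\int_{B_r(x_0)}h$. Since $S_m\le S$ and $\zeta_j=1$ on $B_r(x_0)$, we conclude from \eqref{Evol} that $g(S(x_0))\le h(x_0)\le CE_j^{1/2}$, as required.
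\end{proof}

\subsection{Proofs of the consistency theorems}

\begin{proof}[Proof of Theorem \ref{Tcons}]
The solution $v$ exists and is unique by Theorem \ref{Tdir}. Let $O$ be as in Lemma \ref{Lcal}, and choose an open set $O'$ with $\Sigma\subset O'\Subset O$. If $\Sigma$ is empty, both may be taken empty. We first claim that, for every $T_1>0$,
\begin{equation}\label{Estep}
\Gamma_t\subset U\cup O'\ \text{ for } t\le T_1\quad\Longrightarrow\quad\Gamma_t=\Gamma^U_t\ \text{ for } t<T_1.
\end{equation}

Indeed, Proposition \ref{Pesc} gives $\Gamma_t\subset\ol U$ for $t<T_1$. Let $p\in(\partial U\cap O')\setminus\Sigma$. Then $p\notin\Gamma_0$, and $U=\{x_n<f(x')\}$ near $p$. The time-independent function $z=(x_n-f(x'))_+$ is a subsolution near $p$. To see this, let $z-\phi$ have a local maximum at $(x,t)$. Then $\phi_t(x,t)=0$, and $\phi(\cdot,t)$ has a local minimum at $x$ relative to $\{z\ge z(x)\}$. If $\nabla\phi(x,t)\ne0$, then $z(x)>0$ and this set is locally a vertical translate of $U^c$. Hence $\Delta_1\phi(x,t)\ge0$.

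We now apply Lemma \ref{Ltouch} with $K=\ol U$, a small ball about $p$, and any $T<T_1$. It shows that $p\notin\Gamma_t$ for $t<T_1$. Therefore $\Gamma_t\subset U\cup\Sigma$ for $t<T_1$, and Lemma \ref{Lob}(ii) proves \eqref{Estep}.

Fix $T>0$. The set $\bigcup_{t\le T}\Gamma^U_t$ is compact and lies in $U\cup\Sigma$. So it has a distance $d>0$ from the complement of $U\cup O'$. Put $\delta=d^2/(2n)$. Suppose that $\Gamma_t=\Gamma_t^U$ for $t\le s$, where $0\le s\le T$; this is true for $s=0$. By Lemma \ref{Lob}(i), $\Gamma_t\subset U\cup O'$ for $t\le s+\delta$. By \eqref{Estep}, the two flows agree for $t\le s+\delta/2$. After finitely many steps they agree on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tchar}]
(i) Sufficiency follows from Theorem \ref{Tcons}. If $U$ is not mean-convex, the proof of Theorem \ref{Tdir} shows that \eqref{ED} has no solution for $\Gamma_0=\Sigma=\{p\}$ with a suitable $p\in\partial U$.

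(ii) Let $U$ be consistent. Taking $\Gamma_0=\ol U$, we see that the flow with obstacle $\partial U$ stays in $\ol U$. Suppose that $U\ne\Int\ol U$. Then there are $p\in\partial U$ and $r>0$ with $\ol{B_r(p)}\subset\ol U$. Take $\Gamma_0=\partial B_r(p)$. Apply Lemma \ref{Lzero} in $B_{2r}(p)\times(0,r^2)$ to $u$ and
\[
w=\bigl||x-p|^2+2(n-1)t-r^2\bigr|.
\]
It gives $p\in\Gamma_t$ at $t=r^2/(2(n-1))$. But $v(p,t)=r$, so $p\notin\Gamma^U_t$, a contradiction.

Conversely, assume the two conditions in (ii). Let $z$ be the solution of the obstacle problem which defines the flow with obstacle $\partial U$ starting from $\ol U$. By comparison with $0$ in $U$, it vanishes on $\ol U$. By assumption it is positive elsewhere. Since $U=\Int\ol U$, we have $\limsup^*\min\{kz,1\}=\chi_{U^c}$. Hence $U$ is mean-convex by Lemma \ref{Lmc}, and \eqref{ED} is solvable by Theorem \ref{Tdir}.

Now take any data \eqref{Edata} and any $T>0$. By Lemma \ref{Lob}(i), a large ball $B$ contains $\ol U$ and all $\Gamma_t$ with $t\le T$. Lemma \ref{Lzero} for $z$ and $w_\Gamma$ in $(B\setminus\ol U)\times(0,T)$ shows that $\Gamma_t\subset\ol U$ for $t<T$, and hence for all $t$. Every $p\in\partial U\setminus\Sigma$ lies in $\partial\ol U\setminus\Gamma_0$, so Lemma \ref{Ltouch} gives $p\notin\Gamma_t$ for all $t$. Lemma \ref{Lob}(ii) completes the proof.
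\end{proof}

\section{A few examples and a question}\label{S6}

We use the well-known hairclip solution of the curve shortening flow,
\[
Y(s,t)=\operatorname{arsinh}(e^{-t}\cos s),\qquad Y_t=-\tanh Y=\frac{Y_{ss}}{1+Y_s^2}.
\]
The functions $x_n\pm Y(x_1,t)$ are smooth solutions of \eqref{Elev}.

\subsection{Optimality of the modulus}

\begin{exam}\label{Xflat}
Let $U$ be a bounded convex domain, which may be smooth, with $U\cap B_2(0)=\{x_n>0\}\cap B_2(0)$. Let $v_0(x)=|x|$ and $0<R\le1/2$, so that $\omega(R)=R$. Put
\[
z=x_n-R\,Y(x_1/R,\ t/R^2-1),\qquad w=(v-R)_+.
\]
At a zero of $w$ on the parabolic boundary we have $|x|\le R$, and either $t=0$ or $x_n=0$. In both cases $z\le0$; for $t=0$ this follows from $e\cos1>\sinh1$. By Lemma \ref{Lzero}, $v>R$ wherever $z>0$. Since $\operatorname{arsinh}a\le a$ for $a\ge0$, we obtain
\[
v(x,t)-v(0,t)>\omega(R)\quad\text{at } x=(0,\dots,0,\,3Re^{-t/R^2}).
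\]
Thus \eqref{Emod} is optimal apart from the values of $c$ and $\lambda$. Letting $R\downarrow0$ shows that $v(\cdot,t)$ is not H\"older continuous for any $t>0$.
\end{exam}

\subsection{Mean-convex sets which are not consistent}

\begin{exam}\label{Xcross}
Let $U=\{x\in\R^2\mid|x_2|<|x_1|<\pi/2\}$. Every boundary point lies on a line contained in $U^c$, so $U$ is mean-convex. Also $U=\Int\ol U$, and $\partial U$ is $C^0$ near each of its points except the origin. Consider the arcs
\[
A_t=\{x\mid x_2=Y(0,0)-Y(x_1,t),\ |x_1|\le\pi/2\}.
\]
Since $|Y_s|\le1$ for $t\ge0$, we have $A_0\subset\ol U$. The endpoints of $A_t$ are fixed and lie on $\partial U$. Take $\Gamma_0=A_0$ in \eqref{Edata}. Lemma \ref{Lzero} over $(-\pi/2,\pi/2)\times(-2,2)$, applied to $u$ and $w=|x_2-Y(0,0)+Y(x_1,t)|$, gives $A_t\subset\Gamma_t$. For $t>0$ the midpoint of $A_t$ lies outside $\ol U$. Hence $\Gamma_t\ne\Gamma_t^U$ for every $t>0$.
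\end{exam}

For a connected example, remove a flat meridian disk from a thin open solid torus of revolution in $\R^3$. Near the disk, the complement is the union of a plane and the complement of the torus, so the resulting set $U$ is mean-convex. Since $U\ne\Int\ol U$, it is not consistent.

\subsection{Sets without continuous boundary}

Theorem \ref{Tchar}(ii) reduces consistency for all data to the behavior of a single flow. For sets with continuous boundary, part (i) replaces this condition by mean convexity. We do not know a time-independent geometric condition which does the same for arbitrary open sets.

\end{document}
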